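# Numbering the layouts: a short proof of the quantum graph drawing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caroppo, Da Lozzo and Di Battista proved sequential and parallel quantum time bounds for seven graph drawing problems by designing and scheduling a reversible circuit for each. We derive all fourteen bounds from one short argument. We apply Grover search to the serial number of a layout instead of its list of vertex positions. This shrinks the search space exponentially, so any polynomial-size Boolean test suffices and no depth analysis is needed. The resulting bounds are exponentially smaller than the original ones.

## 1. The theorem and what is new

Let $G=(V,E)$ be a simple graph with $n$ vertices and $m\ge2$ edges. (With fewer edges nothing can cross.) A linear order $\prec$ of $V$ determines two kinds of layout.

- In a *two-level drawing* of a bipartite graph, each vertex class lies on its own line, in the order $\prec$. Two edges cross if they can be written $uv,u'v'$ with $u,u'$ in the first class, $u\prec u'$ and $v'\prec v$.
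- In a *one-page layout*, all vertices lie on one line. Two edges cross if they can be written $uv,u'v'$ with $u\prec u'\prec v\prec v'$.

The seven search problems of [1] have integer parameters $\rho,k,\sigma\ge0$ and $\tau\ge1$. They ask for the following objects.

- **TLCM:** a two-level drawing with at most $\rho$ crossings.
- **TLKP:** a two-level drawing with at most $k$ crossings on each edge.
- **TLQP:** a two-level drawing with no three pairwise crossing edges.
- **TLS:** a set $S$ of at most $\sigma$ edges such that $G-S$ has a crossing-free two-level drawing (equivalently, is a forest of caterpillars [10]).
- **OPCM:** a one-page layout with at most $\rho$ crossings.
- **BT:** a vertex order and an assignment of the edges to $\tau$ pages, such that edges crossing in the one-page layout get different pages.
- **BS:** a set $S$ of at most $\sigma$ edges such that $G-S$ has a crossing-free one-page layout (equivalently, is outerplanar [11]).

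*Sequential time* is the number of elementary quantum gates, and *parallel time* is circuit depth. The main theorem of [1] is the following, where $\log$ means $\lceil\log_2\rceil$.

**Theorem 1** ([1, Theorem 4.3]). *On an instance with $M\ge1$ solutions, each problem can be solved with high probability by a quantum circuit in sequential time $O(A\sqrt{2^L/M})$ and parallel time $O(B\sqrt{2^L/M})$, where:*

| Problem | $L$ | $A$ | $B$ |
|---|---|---|---|
| TLCM | $n\log n$ | $m^2$ | $n^2$ |
| TLKP | $n\log n$ | $m^2$ | $m\log^2m$ |
| TLQP | $n\log n$ | $m^6$ | $m^4$ |
| TLS | $n\log n+\sigma\log m$ | $m^2$ | $m$ |
| OPCM | $n\log n$ | $n^8$ | $n^6$ |
| BT | $n\log n+m\log\tau$ | $n^8$ | $n^6$ |
| BS | $n\log n+\sigma\log m$ | $n^8$ | $n^6$ |

### Previous work

The only earlier proof I know is that of Caroppo, Da Lozzo and Di Battista. Statement numbers and comparisons here refer to the arXiv version of [1]. Their proof applies Grover's theorem to a register holding one position per vertex. It takes fourteen lemmas to build the oracles and bound their size and depth. The same authors later gave singly exponential quantum algorithms for one-sided crossing minimization [2]. That problem fixes the order of one level and is not among the seven.

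The tools used below are standard:

- quantum search, due to Grover [3], with the analysis and the geometric schedule of Boyer, Brassard, Høyer and Tapp [4] (see [5, §5.3] for a deterministic schedule);
- Bennett's reversible evaluation of a computation [6];
- the numbering of permutations by factorial digits, known as the Lehmer code [7], which has been used in other quantum algorithms [8, 9].

I prove the forms of these tools that are needed.

### What is new

The new point is that numbering the permutations removes the need for all the special circuits behind Theorem 1. The introduction of [1] treats $n!$ as $\Theta(2^{n\log n})$, but $n!$ is smaller by an exponential factor. That factor pays for any polynomial overhead, and gives a stronger theorem. Put

$$
(q,s)=\begin{cases}(\tau,m)&\text{for BT},\\ (m,\sigma)&\text{for TLS and BS},\\ (1,0)&\text{otherwise,}\end{cases}
\qquad\qquad N=n!\,q^s .
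$$

**Theorem 2.** *Each of the seven problems has a quantum algorithm that, on an instance with $M\ge1$ solutions, finds one within $O(n^7\sqrt{N/M})$ gates with probability at least $1-2^{-n}$. It need not know $M$, and it never outputs a false solution. If $M$ is given, as in [1], it can be taken to be a single circuit of that size.*

**Proof of Theorem 1 from Theorem 2.** In every row of the table, $n^nq^s\le2^L$. Stirling's formula gives $n!=O(\sqrt n\,e^{-n}n^n)$. Hence

$$
n^7\sqrt{N/M}\;=\;O\!\left(n^8e^{-n/2}\sqrt{2^L/M}\right)\;=\;O\!\left(\sqrt{2^L/M}\right). \tag{1}
$$

Depth is at most size, and $A,B\ge1$. All fourteen bounds follow. ∎

## 2. Proof of Theorem 2

### Candidates

Number the vertices $1,\dots,n$ and the edges $0,\dots,m-1$. A *candidate* is a vertex order $\prec$ together with a word $y=(y_0,\dots,y_{s-1})$ over $\{0,\dots,q-1\}$. There are $N$ candidates. For BT, the letter $y_e$ is the page of edge $e$. For TLS and BS, the letters of $y$ form the deleted set $S$, with repetitions allowed.

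Let $\chi_{ef}$ be $1$ if edges $e$ and $f$ cross under $\prec$, and $0$ otherwise. Use the two-level rule for the first four problems and the one-page rule for the rest. A candidate is *valid* if it satisfies the relevant condition:

| Problem | Condition |
|---|---|
| TLCM, OPCM | $\sum_{e<f}\chi_{ef}\le\rho$ |
| TLKP | $\sum_f\chi_{ef}\le k$ for all $e$ |
| TLQP | $\chi_{ef}\chi_{eg}\chi_{fg}=0$ for all $e,f,g$ |
| BT | $y_e\ne y_f$ whenever $\chi_{ef}=1$ |
| TLS, BS | $e\in S$ or $f\in S$ whenever $\chi_{ef}=1$ |

These conditions restate the definitions, so every valid candidate yields a solution. Let $K$ be the number of valid candidates.

In [1], $M$ counts encoded solutions. These are our valid candidates, restricted for TLS and BS to words without repetitions, so $M\le K$. One could instead let $M$ count distinct drawings or sets $S$. Each of these comes from a valid candidate, with the single exception of $S=\varnothing$ when $\sigma\ge1$. If that exception is a solution, then so is every singleton, and hence $K\ge1$ and $M\le K+1$. Under either reading,

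$$M\le 2K\le 2N. \tag{2}$$

Suppose that $\rho$ or $k$ exceeds $m^2$, or that $\tau$ or $\sigma$ exceeds $m$. Then we write down a solution directly: take any vertex order, with one page per edge for BT and with $S=E$ for TLS and BS. By (2), this is within the claimed time. We exclude these cases from now on, so $q,s\le m\le n^2$ and

$$\ell:=\lceil\log_2N\rceil=O(n^2\log n).$$

### Testing a serial number

**Lemma 3.** *The candidates can be numbered $0,\dots,N-1$ so that a Boolean circuit of size $O(n^6)$, given an $\ell$-bit integer $x$, computes candidate number $x$ (if $x<N$) and the bit*

$$F(x)=[\,x<N\text{ and candidate number }x\text{ is valid}\,].$$

*The circuit can be built from the instance in polynomial time.*

**Proof.** Reject if $x\ge N$. Divide $x$ successively by $1,2,\dots,n$ and then $s$ times by $q$, each time keeping the remainder and continuing with the quotient. The remainders

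$$d_1,\dots,d_n,\;y_0,\dots,y_{s-1}\qquad(0\le d_i<i,\quad 0\le y_j<q)$$

are the mixed-radix digits of $x$. Each such sequence arises from exactly one $x<N$.

Insert the vertices $1,\dots,n$ in turn into a list, placing vertex $i$ after exactly $d_i$ of the vertices already there. Each order $\prec$ arises exactly once, namely from $d_i=|\{j<i:j\prec i\}|$. This defines the numbering. To compute the positions $p_1,\dots,p_n$, at step $i$ add $1$ to each $p_j$ with $j<i$ and $p_j\ge d_i$, and set $p_i=d_i$.

Each $\chi_{ef}$ now takes a constant number of comparisons of positions. For TLS and BS, the bits $[e\in S]$ take $m\sigma$ comparisons in total. Finally, evaluate the condition in the table as written.

This is a fixed sequence of operations, consisting of:

- one comparison of $\ell$-bit numbers;
- $O(n^2)$ divisions of an $\ell$-bit number by an $O(\log n)$-bit number;
- $O(n^4)$ additions, comparisons and logical operations on $O(\log n)$-bit numbers;
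- for TLQP, $O(m^3)$ further bit operations.

With schoolbook arithmetic, the size is $O(n^2\ell\log n+n^4\log n+m^3)=O(n^6)$. ∎

### Searching

The next lemma is standard quantum search. It uses only Hadamard, $X$, $Z$, CNOT and Toffoli gates.

**Lemma 4.** *Let $F:\{0,1\}^\ell\to\{0,1\}$ be given by a circuit of at most $T$ AND and NOT gates, where $T\ge\ell$. Suppose $F$ accepts $K\ge1$ strings. For every integer $r\ge1$, a quantum algorithm that does not know $K$ finds an accepted string within $O(rT\sqrt{2^\ell/K})$ gates, with probability at least $1-2^{-r}$.*

**Proof.** Evaluate the circuit gate by gate into fresh qubits, using a Toffoli gate for AND, and a CNOT and an $X$ for NOT. Apply $Z$ to the output qubit, then undo the evaluation. This restores the work qubits and implements

$$R_F|x\rangle=(-1)^{F(x)}|x\rangle$$

with $O(T)$ gates. Applied to the OR of $\ell$ bits, the same construction gives $2|0\rangle\langle0|-I$. Conjugating this by Hadamard gates gives $D=2|u\rangle\langle u|-I$ with $O(\ell)$ gates, where $|u\rangle$ is the uniform superposition.

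For odd $t$, a *trial of length $t$* prepares $|u\rangle$, applies $DR_F$ exactly $(t-1)/2$ times, measures, and evaluates $F$ on the result. It costs $O(tT)$ gates. The algorithm makes $r$ independent trials of each length $t=1,3,9,\dots$ up to $3\cdot2^{\ell/2}$. It stops at the first accepted string, and reports failure if it finds none.

If $K=2^\ell$, the first trial succeeds. Otherwise define $\theta\in(0,\pi/2)$ by $\sin^2\theta=K/2^\ell$. Let $|a\rangle$ and $|b\rangle$ be the normalized uniform superpositions of the accepted and the rejected strings, and put $v(\alpha)=\sin\alpha\,|a\rangle+\cos\alpha\,|b\rangle$. Then

$$|u\rangle=v(\theta),\qquad R_F\,v(\alpha)=v(-\alpha),\qquad D\,v(\alpha)=v(2\theta-\alpha).$$

So $DR_F$ adds $2\theta$ to the angle, and a trial of length $t$ succeeds with probability $\sin^2(t\theta)$.

Let $t^*$ be the least of $1,3,9,\dots$ with $t^*\theta\ge\pi/4$. Then $t^*\theta\le3\pi/4$, by minimality if $t^*>1$ and because $\theta<\pi/2$ if $t^*=1$. A trial of length $t^*$ therefore succeeds with probability at least $1/2$. Moreover,

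$$t^*\le\frac{3\pi}{4\theta}\le\frac3{\sin\theta}=3\sqrt{2^\ell/K}, \tag{3}$$

so $t^*$ is in the schedule. With probability at least $1-2^{-r}$, the algorithm succeeds by the end of the trials of length $t^*$. The lengths grow geometrically, so the cost up to that point is $O(rTt^*)$. ∎

### Completing the proof

Apply Lemma 4 to the function $F$ of Lemma 3, with $T=O(n^6)$ and $r=n$, and decode the string found. Since $2^\ell<2N$, inequality (2) gives $2^\ell/K\le4N/M$. The cost is therefore $O(n^7\sqrt{N/M})$. Every output has been checked by $F$, so no false solution is returned.

If $M$ is given, keep only the trials of length at most $6\sqrt{N/M}$. By (3), these include the trials of length $t^*$. Run them on separate registers, select the first accepted result, and defer all measurements to the end. This is a single circuit of size $O(n^7\sqrt{N/M})$. Theorem 2, and with it Theorem 1, is proved. ∎

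## 3. Comparison with the original proof

| Part of the proof in [1] | What replaces it |
|---|---|
| Partition into cross-independent sets, to schedule gates in parallel (Lemma 2.1) | Depth is at most size |
| Reversible comparators and counters, with ancilla counts (Lemmas 3.1–3.3) | One generic reversible evaluation |
| Transducers that detect repeated positions or edges (Lemmas 5.1–5.2) | Every $x<N$ is a candidate |
| Seven solution detectors and their assembly (Lemmas 6.1–6.7 and 4.2) | The problem definitions, evaluated as written |

The intermediate size, depth and width estimates for the particular oracles of [1] are neither used nor reproved.

The shorter proof also gives more. By (1), its *sequential* bound is smaller than each *parallel* bound of Theorem 1 by a factor $\Omega(e^{n/2}/n^8)$. It needs neither the value of $M$ nor the assumption in [1] that $G$ is connected. Finally, (1) absorbs any polynomial factor, so taking $r=n^c$ for any fixed $c$ gives Theorem 1 with error probability at most $2^{-n^c}$.
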